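\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\begin{document}

\title[A simple construction of acyclic embeddings]{A simple construction of acyclic embeddings of open Riemann surfaces into elliptic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ritter proved that every open Riemann surface has a proper holomorphic embedding into an elliptic manifold that is also a homotopy equivalence. His argument rests on Margulis's proper affine actions of free groups and on Gromov's Oka principle. We give a short proof that assumes neither. The main step is to write down an affine action of a free group on $\CC^3$ whose properness follows from a three-term recurrence and the formula for the logarithmic derivative of a polynomial. The required holomorphic map is then found by solving an additive Cousin problem.
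\end{abstract}

\maketitle

\section{Introduction}
\label{sec_introduction}

\noindent
Elliptic manifolds entered complex geometry with the work of Gromov \cite{Gromov:1989}. A \emph{dominating spray} on a complex manifold $M$ is a holomorphic map $s$ from the total space of a holomorphic vector bundle $E \to M$ to $M$ whose restriction to each fibre $E_x$ sends the origin to $x$ and has surjective derivative there. Manifolds carrying such a spray are called \emph{elliptic}. Gromov's Oka principle shows that they are Oka manifolds. In particular, every continuous map from a Stein manifold to an elliptic manifold can be deformed to a holomorphic one.

Throughout, embeddings are proper and holomorphic, Riemann surfaces are connected, and an \emph{acyclic} map is a homotopy equivalence. L\'arusson's homotopy-theoretic approach to the Oka principle \cite{Larusson:2004} leads to the problem of embedding a given Stein manifold acyclically into an elliptic Stein manifold. Ritter \cite[Thm.\ 3]{Ritter:2013} showed that every open Riemann surface embeds acyclically into an elliptic manifold of dimension 6, leaving open whether the target is Stein. Recently Guo, Kusakabe and Wang \cite[Thm.\ 6.7]{Guo:2026} embedded every Stein manifold acyclically into an Oka open subset of some $\CC^N$. Their theorem does not contain Ritter's, since Oka manifolds need not be elliptic \cite{Kusakabe:2020}.

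The purpose of this paper is to simplify the proof of Ritter's theorem. We keep the form of his target, the product of $\CC^3$ with an affine quotient of $\CC^3$, and we keep his spray. We remove the two deep results that his proof quotes.

The first is the theorem of Margulis \cite{Margulis:1983,Margulis:1984} that the free group $F_2$ of rank two acts properly discontinuously on $\RR^3$ by affine maps. Margulis proved this by dynamical estimates on products of hyperbolic affine maps. Later proofs use the crooked planes of Drumm \cite{Drumm:1992}, the geodesic currents of Goldman, Labourie and Margulis \cite{Goldman:2009}, or the contracting vector fields on the hyperbolic plane of Danciger, Gu\'eritaud and Kassel \cite{Danciger:2016,Danciger:2020}. In Section \ref{sec_action} we obtain a proper action directly on $\CC^3$ from a short calculation with polynomials, without any of this geometry. In Section \ref{sec_quotients} we check that the quotients are elliptic.

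The work closest to Section \ref{sec_action} is \cite{Danciger:2016,Danciger:2020}. From these papers and from \cite{Goldman:2009,Goldman:2000} we take the idea of differentiating a family of representations to get an affine action, and the principle that this action should be proper when all group elements grow, or all shrink, at a uniform rate along the family. Our contribution is to choose a polynomial family and read off this growth from the position of the zeros of the matrix entries. We have not seen this argument elsewhere.

The second result is Gromov's Oka principle. For an affine quotient, the problem of finding a holomorphic map with prescribed action on fundamental groups is linear. In Section \ref{sec_embeddings} we solve it by a standard application of Cartan's Theorem B and complete the proof. The classical facts about open Riemann surfaces that we assume are listed at the start of that section.

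\section{A proper affine action on $\CC^3$}
\label{sec_action}

\noindent
Let $x_1, x_2$ be free generators of $F_2$, put $x_{-j} = x_j^{-1}$, and write $|\gamma|$ for the length of the reduced word representing $\gamma \in F_2$. With $t$ an indeterminate, let
\[
T = \begin{pmatrix} 1 & t \\ 0 & 1 \end{pmatrix}, \qquad
J = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix},
\]
and define a homomorphism $F_2 \to \GL(2,\ZZ[t])$, $\gamma \mapsto G_\gamma$, by
\[
G_{x_j} = T^j J T^j\,, \qquad j = 1, 2\,.
\]
As $J^{-1} = J$, the same formula holds for $j = -1, -2$.

Let $V \cong \CC^3$ be the space of complex $2 \times 2$ matrices of trace zero. Evaluating $G_\gamma$ and its derivative at $t = 2$, we set $A_\gamma = G_\gamma(2)$, $B_\gamma = G_\gamma'(2)$ and
\begin{equation}
\label{eq_action}
\gamma \cdot Z = (A_\gamma Z + B_\gamma) A_\gamma^{-1}\,, \qquad Z \in V\,.
\end{equation}
The trace of $B_\gamma A_\gamma^{-1}$ is the logarithmic derivative of the constant $\det G_\gamma = \pm 1$, so $\gamma \cdot Z \in V$. The identity $A_{\gamma\delta} = A_\gamma A_\delta$ and the product rule $B_{\gamma\delta} = A_\gamma B_\delta + B_\gamma A_\delta$ show that \eqref{eq_action} is an action of $F_2$ on $V$ by complex affine maps.

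We give matrices the Euclidean norm $\|Z\| = (\sum |z_{ij}|^2)^{1/2}$, which satisfies $\|ZW\| \leq \|Z\|\,\|W\|$.

\begin{theorem}
\label{thm_action}
For all $\gamma \in F_2$ and $Z \in V$,
\begin{equation}
\label{eq_proper}
\|Z\| + \|\gamma \cdot Z\| \geq \frac{|\gamma| - 1}{4}\,.
\end{equation}
Consequently $F_2$ acts freely and properly discontinuously on $V$.
\end{theorem}

We first locate the zeros of the entries of $G_\gamma$. The induction below is the classical one for denominators of continued fractions, familiar also from the proof that Sanov's matrices generate a free group \cite{Sanov:1947}.

\begin{lemma}
\label{lem_zeros}
If $|\gamma| = n \geq 1$, then each entry of $G_\gamma$ is a polynomial of degree at least $n-1$ with no zeros in the set $\{t \in \CC : |t| \geq 2\}$.
\end{lemma}

\begin{proof}
Write $\gamma = x_{j_1} \cdots x_{j_n}$ as a reduced word. Then
\[
G_\gamma J = Q_{j_1} Q_{j_1 + j_2} \cdots Q_{j_{n-1} + j_n} Q_{j_n}\,,
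\qquad
Q_a = T^a J = \begin{pmatrix} at & 1 \\ 1 & 0 \end{pmatrix}.
\]
There are $n+1$ factors, and their subscripts are non-zero because the word is reduced. Multiplication by $J$ on the right only interchanges the columns, and $Q_a e_2 = e_1$ for the standard basis $e_1, e_2$. So each column of $G_\gamma$ arises from $e_1$ by applying $m$ matrices $Q_a$ with $a \neq 0$, where $m$ is $n$ or $n+1$. Its entries are therefore $p_m$ and $p_{m-1}$, where
\[
p_{-1} = 0\,, \qquad p_0 = 1\,, \qquad p_k = a_k t\, p_{k-1} + p_{k-2}
\]
for some non-zero integers $a_1, \dots, a_m$. By induction, $\deg p_k = k$ for $k \geq 0$. At any point with $|t| \geq 2$, the inequality $|p_{k-1}| > |p_{k-2}|$ implies
\[
|p_k| \geq 2|p_{k-1}| - |p_{k-2}| > |p_{k-1}|\,.
\]
Hence $1 = |p_0| < |p_1| < \dots < |p_m|$ at such a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_action}]
We may assume that $n = |\gamma| \geq 1$. Let $p$ be an entry of $G_\gamma$ and let $\zeta_1, \dots, \zeta_d$ be its zeros, repeated according to multiplicity. By Lemma \ref{lem_zeros}, $d \geq n-1$ and $|\zeta_i| < 2$. As in the proof of Tur\'an's inequality \cite{Turan:1939},
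\[
\operatorname{Re} \frac{p'(2)}{p(2)}
= \sum_{i=1}^d \operatorname{Re} \frac{1}{2 - \zeta_i}
= \frac14 \sum_{i=1}^d \left( 1 + \frac{4 - |\zeta_i|^2}{|2 - \zeta_i|^2} \right)
\geq \frac{n-1}{4}\,.
\]
Thus $|p'(2)| \geq \frac{n-1}{4} |p(2)|$ for all four entries. Since $B_\gamma = (\gamma \cdot Z) A_\gamma - A_\gamma Z$ by \eqref{eq_action}, we get
\[
\frac{n-1}{4}\, \|A_\gamma\| \leq \|B_\gamma\| \leq \big( \|\gamma \cdot Z\| + \|Z\| \big) \|A_\gamma\|\,,
\]
and dividing by $\|A_\gamma\|$ gives \eqref{eq_proper}.

If $K \subset V$ is compact, then \eqref{eq_proper} bounds the length of every $\gamma$ for which $\gamma \cdot K$ meets $K$. There are only finitely many such $\gamma$, so the action is properly discontinuous. In particular all stabilisers are finite, and hence trivial because $F_2$ is torsion-free.
\end{proof}

The matrices $A_\gamma$ and $B_\gamma$ are real, so restricting the action to real $Z$ recovers Margulis's theorem on $\RR^3$.

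\section{Elliptic quotients of $\CC^3$}
\label{sec_quotients}

\noindent
We now divide $V$ by a subgroup of $F_2$. The spray in the next proof is the one found by Ritter \cite[Sec.\ 2]{Ritter:2013}, namely the exponential map of the flat affine structure.

\begin{theorem}
\label{thm_quotients}
For every subgroup $\Gamma \subset F_2$, the quotient $S = V/\Gamma$ is a 3-dimensional elliptic manifold, and $V \to S$ is a universal covering with deck group $\Gamma$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm_action}, $S$ is a Hausdorff complex manifold and $V \to S$ is a covering with deck group $\Gamma$. The tangent bundle $TS$ is the quotient of $V \times V$ by the maps $(Z,W) \mapsto (\gamma \cdot Z, A_\gamma W A_\gamma^{-1})$, $\gamma \in \Gamma$. Since
\[
\gamma \cdot (Z + W) = \gamma \cdot Z + A_\gamma W A_\gamma^{-1}\,,
\]
addition descends to a holomorphic map $s : TS \to S$, $s[Z,W] = [Z + W]$. On the fibre over $[Z]$ it is a local biholomorphism taking $0$ to $[Z]$, so it is a dominating spray.
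\end{proof}

Every free group of at most countable rank occurs as such a $\Gamma$, because the elements $x_1^i x_2 x_1^{-i}$, $i \geq 0$, freely generate a subgroup of $F_2$.

\section{Acyclic embeddings of open Riemann surfaces}
\label{sec_embeddings}

\noindent
Let $X$ be an open Riemann surface, with universal covering $\pi : \tilde X \to X$ and deck group $\Gamma \cong \pi_1(X)$. We use the following classical facts, of which the last two hold because $X$ is Stein \cite[Sec.\ 26]{Forster:1981}.
\begin{itemize}
\item[(a)] The group $\Gamma$ is free of at most countable rank \cite[Ch.\ I]{Ahlfors:1960}, and $\tilde X$ is biholomorphic to the plane or the disc \cite[Sec.\ 27]{Forster:1981}.
\item[(b)] $H^1(X, \mathcal{O}(E)) = 0$ for every holomorphic vector bundle $E \to X$. This is a case of Cartan's Theorem B \cite[Thm.\ 7.4.3]{Hormander:1990}.
\item[(c)] There is an embedding $\phi : X \to \CC^3$ \cite[Thm.\ 5.3.9]{Hormander:1990}.
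\end{itemize}

The Oka principle is replaced by the well-known fact that an affine bundle over a Stein manifold has a holomorphic section. We prove it in the form we need.

\begin{lemma}
\label{lem_equivariant}
For any action of $\Gamma$ on $V$ by complex affine maps, there is a holomorphic map $h : \tilde X \to V$ such that $h(\gamma y) = \gamma \cdot h(y)$ for all $\gamma \in \Gamma$ and $y \in \tilde X$.
\end{lemma}

\begin{proof}
Let $L_\gamma$ be the linear part of $\gamma$, and let $E \to X$ be the flat vector bundle associated with the representation $L$. Its holomorphic sections over an open set $U$ are the holomorphic maps $u : \pi^{-1}(U) \to V$ satisfying $u(\gamma y) = L_\gamma u(y)$.

Cover $X$ by discs $U_i$ and choose a sheet $\tilde U_i$ over each. Let $h_i : \pi^{-1}(U_i) \to V$ take the constant value $\gamma \cdot 0$ on $\gamma \tilde U_i$. Then $h_i(\gamma y) = \gamma \cdot h_i(y)$, so the differences $h_i - h_j$ form a cocycle of holomorphic sections of $E$. By (b), there are holomorphic sections $u_i$ of $E$ over $U_i$ with $h_i - h_j = u_i - u_j$. The maps $h_i - u_i$ therefore patch together to a holomorphic map $h : \tilde X \to V$, and on $\pi^{-1}(U_i)$ we have
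\[
h(\gamma y) = \gamma \cdot h_i(y) - L_\gamma u_i(y) = \gamma \cdot h(y)\,. \qedhere
\]
\end{proof}

Ritter's theorem now follows.

\begin{theorem}
\label{thm_main}
Every open Riemann surface $X$ has an acyclic embedding into an elliptic manifold of dimension 6.
\end{theorem}

\begin{proof}
By (a) we may identify $\Gamma$ with a subgroup of $F_2$, acting on $V$ by \eqref{eq_action}. By Theorem \ref{thm_quotients}, $S = V/\Gamma$ has a dominating spray. Its product with the spray $(z,w) \mapsto z + w$ on $\CC^3$ shows that $S \times \CC^3$ is elliptic.

The map $h$ of Lemma \ref{lem_equivariant} descends to a holomorphic map $f : X \to S$. Since $h$ takes a path from $y$ to $\gamma y$ to a path from $h(y)$ to $\gamma \cdot h(y)$, the homomorphism of fundamental groups induced by $f$ is the identity of $\Gamma$. The higher homotopy groups of $X$ and $S$ vanish, as $\tilde X$ and $V$ are contractible. Thus $f$ is a map of connected smooth manifolds inducing isomorphisms on all homotopy groups, and so it is a homotopy equivalence by Whitehead's theorem \cite[Thm.\ 4.5]{Hatcher:2002}.

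With $\phi$ as in (c), consider the holomorphic map
\[
(f, \phi) : X \to S \times \CC^3\,.
\]
It is a proper injective immersion because $\phi$ is one. It is acyclic because $f$ is acyclic and $\CC^3$ is contractible.
\end{proof}

The target has the same dimension as in \cite{Ritter:2013} and may be chosen to depend only on the rank of $\pi_1(X)$. As in that paper, the argument does not decide whether the target is Stein.

\begin{thebibliography}{99}

\bibitem{Ahlfors:1960}
L.~V. Ahlfors and L.~Sario, \emph{Riemann Surfaces}, Princeton University Press, 1960.

\bibitem{Danciger:2016}
J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Geometry and topology of complete Lorentz spacetimes of constant curvature}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 1--56.

\bibitem{Danciger:2020}
J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Proper affine actions for right-angled Coxeter groups}, Duke Math. J. \textbf{169} (2020), 2231--2280.

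\bibitem{Drumm:1992}
T.~A. Drumm, \emph{Fundamental polyhedra for Margulis space-times}, Topology \textbf{31} (1992), 677--683.

\bibitem{Forster:1981}
O.~Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem{Goldman:2009}
W.~M. Goldman, F.~Labourie and G.~A. Margulis, \emph{Proper affine actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. (2) \textbf{170} (2009), 1051--1083.

\bibitem{Goldman:2000}
W.~M. Goldman and G.~A. Margulis, \emph{Flat Lorentz 3-manifolds and cocompact Fuchsian groups}, Contemp. Math. \textbf{262} (2000), 135--145.

\bibitem{Gromov:1989}
M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{Guo:2026}
B.~Guo, Y.~Kusakabe and P.-C. Wang, \emph{Oka realizations, fundamental groups, and holomorphic cofibrations}, preprint, 2026, arXiv:2610.17044.

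\bibitem{Hatcher:2002}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hormander:1990}
L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Kusakabe:2020}
Y.~Kusakabe, \emph{Oka complements of countable sets and nonelliptic Oka manifolds}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1233--1238.

\bibitem{Larusson:2004}
F.~L\'arusson, \emph{Model structures and the Oka principle}, J. Pure Appl. Algebra \textbf{192} (2004), 203--223.

\bibitem{Margulis:1983}
G.~A. Margulis, \emph{Free properly discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR \textbf{272} (1983), 785--788.

\bibitem{Margulis:1984}
G.~A. Margulis, \emph{Complete affine locally flat manifolds with a free fundamental group}, Zap. Nauchn. Sem. LOMI \textbf{134} (1984), 190--205.

\bibitem{Ritter:2013}
T.~Ritter, \emph{Acyclic embeddings of open Riemann surfaces into new examples of elliptic manifolds}, Proc. Amer. Math. Soc. \textbf{141} (2013), 597--603.

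\bibitem{Sanov:1947}
I.~N. Sanov, \emph{A property of a representation of a free group}, Dokl. Akad. Nauk SSSR \textbf{57} (1947), 657--659.

\bibitem{Turan:1939}
P.~Tur\'an, \emph{\"Uber die Ableitung von Polynomen}, Compositio Math. \textbf{7} (1939), 89--95.

\end{thebibliography}

\end{document}
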